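\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Pointwise tracking and observability of multi-dimensional waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study exact tracking, also called nodal profile or sidewise control, for the wave equation on a compact Riemannian manifold $M$ of dimension $n\geq2$. A control acting in an open set $\omega$ must force the wave, or its flux at boundary points, to follow prescribed time profiles on a set $S$ of sensors.

When $M$ is closed or convex, we prove that all smooth profiles can be tracked if and only if $S$ is finite. No condition on $\omega$ is needed. The threshold for the waiting time at a sensor is its distance to $\omega$. The profiles produced by $L^2$ controls form exactly the space $H^{(3-n)/2}$ at interior sensors and $H^{(1-n)/2}$ at boundary sensors. In a general geometry, one ray from each sensor to $\omega$ that avoids the sensors is sufficient, and a ray to $\overline\omega$ is necessary.

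The proof combines an induction in time on the singularities of point sources with a compactness-uniqueness argument. We also show that $N$ point actuators, and no fewer, track $N$ interior sensors on a closed or convex manifold, and that exact tracking at nodes can be combined with approximate tracking on a boundary patch.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and first results}

\subsection{Problem formulation}

Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $n\geq2$, with interior $M^\circ$, distance $d$ and Laplacian $\Delta$. The boundary may be empty. We assume that no geodesic has a contact of infinite order with $\partial M$. By a \emph{ray} we mean a unit speed generalized geodesic in the sense of Melrose and Sj\"ostrand \cite{MS}.

Fix $T>0$ and a non-empty open set $\omega\subset M^\circ$. Put $\omega_T=(0,T)\times\omega$ and $P=\partial_t^2-\Delta$. For $v\in L^2(\omega_T)$, extended by zero, let $y$ be the finite energy solution of
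\begin{equation}\label{wave}
\begin{cases}
Py=v &\text{in }\R\times M^\circ,\\
y=0 &\text{on }\R\times\partial M,\\
y=0 &\text{for }t<0.
\end{cases}
\end{equation}
A sensor placed at $x\in M\setminus\overline\omega$ reads
\[
\ell_xy(t)=y(t,x)\ \text{ if }x\in M^\circ,\qquad
\ell_xy(t)=\partial_\nu y(t,x)\ \text{ if }x\in\partial M,
\]
where $\nu$ is the outer normal. These readings are distributions in $t$. Indeed, for $\theta\in C_c^\infty(0,T)$ we have $\Delta\int\theta y\,dt=\int\theta''y\,dt$ outside $\overline\omega$. By iterated elliptic regularity, the map
\begin{equation}\label{average}
L^2(\omega_T)\ni v\longmapsto\int\theta y\,dt\in C^\infty(M\setminus\overline\omega)
\end{equation}
is well defined and continuous.

The \emph{exact tracking problem} is the following. Given a set $S$ of sensors, waiting times $T_x<T$ and profiles $p_x$, find $v$ such that
\[
\ell_xy=p_x\quad\text{on }(T_x,T),\qquad\text{for every }x\in S.
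\]

This problem arose in the control of gas networks \cite{GHS}. In one space dimension it has an extensive theory \cite{Li,LWG,SZ}, which rests on exchanging the roles of $t$ and $x$. For $n\geq2$ that exchange leads to an ill-posed Cauchy problem, and the multi-dimensional case is among the open problems listed by Sara\c c and Zuazua \cite{SZ}.

The closest earlier work is that of Dehman and Zuazua \cite{DZ}, on the dual problem for a boundary patch. They show that it can lose infinitely many derivatives. They also prove estimates, under a geometric condition, for sources that satisfy a pseudo-differential constraint. To our knowledge, exact tracking of unconstrained profiles has not been established in any general multi-dimensional geometry. Our aim is to find the sensor sets, times and function spaces for which it holds.

\subsection{Main results}

Set
\[
\sigma(x)=\frac{n-3}2\ \text{ if }x\in M^\circ,\qquad
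\sigma(x)=\frac{n-1}2\ \text{ if }x\in\partial M.
\]
Let $S=\{x_1,\dots,x_N\}\subset M\setminus\overline\omega$ consist of distinct points, and write $\sigma_j=\sigma(x_j)$. A ray $\gamma:[0,L]\to M$ with $\gamma(0)=x_j$ is called \emph{free} if $\gamma((0,L])\cap S=\emptyset$ and, when $x_j\in\partial M$, it leaves the boundary transversally. With $\inf\emptyset=+\infty$, define
\begin{align*}
\tau^+(x_j)&=\inf\{L:\text{ a free ray of length $L$ joins $x_j$ to }\omega\},\\
\tau^-(x_j)&=\inf\{L:\text{ a ray of length $L$ joins $x_j$ to }\overline\omega\}.
\end{align*}
Then $d(x_j,\omega)\leq\tau^-(x_j)\leq\tau^+(x_j)$. For an interval $I$, we write $H^r(I)$ for the space of restrictions to $I$ of elements of $H^r(\R)$.

\begin{theorem}[Exact tracking]\label{thm:track}
Assume that $\tau^+(x_j)<T_j<T$ for $j=1,\dots,N$. Then
\[
v\longmapsto\big(\ell_{x_j}y|_{(T_j,T)}\big)_{1\leq j\leq N}
\]
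is a bounded map from $L^2(\omega_T)$ onto $\prod_jH^{-\sigma_j}(T_j,T)$. In particular, every family of profiles $p_j\in H^{-\sigma_j}(T_j,T)$ is tracked exactly by a control satisfying
\[
\|v\|_{L^2(\omega_T)}\leq C\sum_j\|p_j\|_{H^{-\sigma_j}(T_j,T)}.
\]
\end{theorem}

Neither the finiteness of $S$ nor the existence of rays can be dispensed with.

\begin{theorem}[Obstructions]\label{thm:obstruct}
\leavevmode
\begin{enumerate}
\item Let $S\subset M\setminus\overline\omega$ be an infinite compact set and $I\subset(0,T)$ a non-empty open interval. There is $\phi\in C^\infty(M)$, vanishing on $\partial M$, such that no $v\in L^2(\omega_T)$ gives $\ell_xy=\ell_x\phi$ on $I$ for all $x\in S$.
\item Let $x\in M\setminus\overline\omega$ and $0\leq T_0<\min(T,\tau^-(x))$. There is $p\in C^\infty([T_0,T])$ such that no $v\in L^2(\omega_T)$ gives $\ell_xy=p$ on $(T_0,T)$.
\end{enumerate}
\end{theorem}

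We call $M$ \emph{convex} if every shortest path that ends in $M^\circ$ is a geodesic contained in $M^\circ$, except possibly for its initial point, where it is then transversal to $\partial M$. Closed manifolds, smooth convex Euclidean domains and manifolds with strictly convex boundary have this property.

\begin{corollary}\label{cor:convex}
Let $M$ be convex and let $\omega\subset M^\circ$ be any non-empty open set.
\begin{enumerate}
\item For every finite $S\subset M\setminus\overline\omega$, we have $\tau^+(x_j)=\tau^-(x_j)=d(x_j,\omega)$.
\item Let $S\subset M\setminus\overline\omega$ be compact and $\max_{x\in S}d(x,\omega)<T_0<T$. The readings on $(T_0,T)\times S$ of all smooth functions vanishing on $\R\times\partial M$ can be tracked exactly if and only if $S$ is finite.
\end{enumerate}
\end{corollary}

\begin{remark}
For an interior sensor $x_j$, freeness is a mild requirement. If one ray from $x_j$ enters $\omega$ before time $T_j$, so does an open pencil of rays. The directions whose ray meets $x_k$ by time $T_j$ form a closed set. Unless one of these sets, with $k\neq j$, has non-empty interior, some ray of the pencil avoids the other sensors. Restarting it at its last passage through $x_j$ before it enters $\omega$ gives a free ray.

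Thus $\tau^+(x_j)$ can exceed $\tau^-(x_j)$ only for two reasons: rays that touch $\overline\omega$ without entering $\omega$, or the perfect focusing of a pencil from $x_j$ onto another sensor.
\end{remark}

\subsection{Examples}

\noindent\textbf{A $1$-d example.}
The hypothesis $n\geq2$ is essential in Corollary \ref{cor:convex}. On the interval $(0,1)$, put two sensors $0<x_1<x_2$ to the left of $\omega$. There $y=F(t+x)-F(t-x)$. If the reading at $x_1$ vanishes for a long time, then $F$ is $2x_1$-periodic on the corresponding interval, and so is the reading at $x_2$. The two readings cannot be prescribed independently.

\medskip
\noindent\textbf{Multi-d examples.}
\begin{enumerate}
\item Let $M$ be the unit ball of $\R^3$ and $\omega$ a tiny ball inside it. The geometric control condition of \cite{BLR} fails for every $T$. Nevertheless, arbitrary $L^2$ signals can be produced simultaneously at any finite number of interior points outside $\overline\omega$, even if they are aligned with $\omega$.

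\item Let $M=\{1\leq|x|\leq R\}\subset\R^2$ with $R\geq10$, let $S=\{(-2,0)\}$, and let $\omega$ be the disc of radius $1/2$ centred at $(2,0)$. The distance from $S$ to $\omega$ is less than $5$. However, $\overline\omega$ lies in the shadow of the inner circle, so a ray from $S$ to $\overline\omega$ must visit the outer circle. Considering the ray reflected at $(0,R)$, we get
\[
2R-\tfrac92\leq\tau^-\leq\tau^+\leq2\sqrt{R^2+4}.
\]
The waiting time is governed by rays and can be much larger than the distance.
\end{enumerate}

\subsection{Some consequences for point sources}

Let $(e_k)$ be a real orthonormal basis of Dirichlet eigenfunctions, with $-\Delta e_k=\lambda_k^2e_k$ and $\lambda_k\geq0$. For $x\in M$ put
\[
E_x(t)=\mathbf 1_{t>0}\sum_k\frac{\sin\lambda_kt}{\lambda_k}\,(\ell_xe_k)\,e_k,
\]
where the quotient equals $t$ if $\lambda_k=0$. For $f\in\mathcal E'(\R)$, the time convolution $u=f*E_x$ is the wave emitted by a point source of amplitude $f$. If $x\in M^\circ$, it solves $Pu=f\otimes\delta_x$ with the Dirichlet condition. If $x\in\partial M$, it solves $Pu=0$ with boundary value $-f\otimes\delta_x$. In both cases $u(t,z)$ vanishes for $t<\min\supp f+d(x,z)$.

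For $f=(f_1,\dots,f_N)$ we write $u_f=\sum_jf_j*E_{x_j}$. Theorem \ref{thm:track} is dual to the following estimate.

\begin{theorem}[Observability of point sources]\label{thm:obs}
Under the assumptions of Theorem \ref{thm:track}, there is $C>0$ such that
\begin{equation}\label{obs}
C^{-1}\|u_f\|_{L^2(\omega_T)}\leq\sum_j\|f_j\|_{H^{\sigma_j}(\R)}\leq C\|u_f\|_{L^2(\omega_T)}
\end{equation}
whenever $f_j\in H^{\sigma_j}(\R)$ and $\supp f_j\subset[0,T-T_j]$ for all $j$.
\end{theorem}

Inverse problems for point sources with constant coefficients are studied in \cite{EH,KY}. On a convex manifold, \eqref{obs} gives Lipschitz stability for the amplitudes from any open set, whatever the caustics and trapped rays.

\subsection{Methodology of proof}

The argument has three steps.
\begin{itemize}
\item A point source radiates in every direction, so a single ray detects its singularities. Other sources could cancel the signal along this ray. We exclude this by examining the \emph{earliest} singularity among all the sources.
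\item The resulting gain of regularity gives \eqref{obs} up to a compact remainder.
\item The invisible sources then form a finite-dimensional space on which $\partial_t$ acts. They have compact support in time, so this space is trivial.
\end{itemize}
The scheme of the last two steps is due to Bardos, Lebeau and Rauch \cite{BLR}. We use it on a class defined by a support condition that differentiation preserves, as do Dehman, Ervedoza and Zuazua \cite{DEZ} for initial data. Here no elliptic unique continuation is needed.

\subsection{Outline}

Section \ref{sec:proofs} proves Theorems \ref{thm:obs}, \ref{thm:track} and \ref{thm:obstruct}. The microlocal and geometric arguments, including the proof of Corollary \ref{cor:convex}, are collected in Section \ref{sec:micro}. Section \ref{sec:further} treats point actuators and boundary patches. Section \ref{sec:open} lists the questions that remain.

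\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:obs}}

We use the spectral cluster bounds of Sogge \cite{So} and Xu \cite{Xu}: for integers $m\geq1$ and all $x\in M$,
\[
\sum_{m\leq\lambda_k<m+1}|e_k(x)|^2\leq Cm^{n-1},\qquad
\sum_{m\leq\lambda_k<m+1}|\nabla e_k(x)|^2\leq Cm^{n+1}.
\]
For both kinds of sensors they give
\begin{equation}\label{cluster}
\sum_{m\leq\lambda_k<m+1}|\ell_xe_k|^2\leq Cm^{2\sigma(x)+2}.
\end{equation}
The first inequality in \eqref{obs} follows from the next lemma.

\begin{lemma}\label{lem:direct}
Let $x\in M\setminus\overline\omega$. If $f\in H^{\sigma(x)}(\R)$ is supported in $[0,T]$, then
\[
\|f*E_x\|_{L^2(\omega_T)}\leq C\|f\|_{H^{\sigma(x)}}.
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(x)$ and $u=f*E_x$. Using a fixed partition of unity, we may assume that $\supp f\subset[a,b]$ with $b-a<d(x,\omega)$. Then $u$ vanishes in $\omega$ for $t<a+d(x,\omega)$, so only times $t>b$ matter. For these times and $\lambda_k\geq1$,
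\[
|\langle u(t),e_k\rangle|\leq\lambda_k^{-1}|\ell_xe_k|\max_\pm|\hat f(\pm\lambda_k)|.
\]
The finitely many coefficients with $\lambda_k<1$ are bounded by $C\|f\|_{H^\sigma}$ for $t\leq T$. By \eqref{cluster} and the Sobolev inequality on unit intervals,
\begin{align*}
\|u(t)\|_{L^2(M)}^2
&\leq C\|f\|_{H^\sigma}^2+C\sum_{m\geq1}m^{2\sigma}\sup_{m\leq|\lambda|\leq m+1}|\hat f(\lambda)|^2\\
&\leq C\|f\|_{H^\sigma}^2+C\|tf\|_{H^\sigma}^2\leq C\|f\|_{H^\sigma}^2.\qedhere
\end{align*}
\end{proof}

The central step is a converse at the level of regularity. Its proof is given in Section \ref{sec:reg}.

\begin{lemma}\label{lem:reg}
Under the assumptions of Theorem \ref{thm:track}, let $f_j$ be distributions supported in $[0,T-T_j]$. If $u_f\in L^2(\omega_T)$, then $f_j\in H^{\sigma_j}(\R)$ for every $j$.
\end{lemma}

Let $X_r$ be the Hilbert space of all $f$ with $f_j\in H^{\sigma_j+r}(\R)$ and $\supp f_j\subset[0,T-T_j]$. The embedding $X_0\subset X_{-1}$ is compact, and $f\mapsto u_f$ is continuous from $X_{-1}$ to $\mathcal D'(\omega_T)$.

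\begin{corollary}\label{cor:relaxed}
For $f\in X_0$,
\begin{equation}\label{relaxed}
\|f\|_{X_0}\leq C\|u_f\|_{L^2(\omega_T)}+C\|f\|_{X_{-1}}.
\end{equation}
\end{corollary}

\begin{proof}
The space $\{f\in X_{-1}:u_f\in L^2(\omega_T)\}$ is complete for its graph norm. By Lemma \ref{lem:reg} it is contained in $X_0$. The inclusion has closed graph and is therefore bounded.
\end{proof}

\begin{lemma}\label{lem:unique}
If $f\in X_{-1}$ and $u_f=0$ in $\omega_T$, then $f=0$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the space of these $f$. By Lemma \ref{lem:reg} and \eqref{relaxed}, $\mathcal N\subset X_0$ and the norms of $X_0$ and $X_{-1}$ are equivalent on $\mathcal N$. Hence $\dim\mathcal N<\infty$.

If $f\in\mathcal N$, then $f'\in X_{-1}$, since differentiation does not enlarge supports. Moreover $u_{f'}=\partial_tu_f=0$ in $\omega_T$. Thus $d/dt$ maps $\mathcal N$ into itself. If $\mathcal N\neq\{0\}$, there are $\lambda\in\C$ and $0\neq f\in\mathcal N$ with $f'=\lambda f$ on $\R$. This is impossible for a compactly supported $f$.
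\end{proof}

Suppose now that the second inequality in \eqref{obs} fails. Then there is a sequence $f^m$ with $\|f^m\|_{X_0}=1$ and $u_{f^m}\to0$ in $L^2(\omega_T)$. A subsequence converges in $X_{-1}$, and its limit is zero by Lemma \ref{lem:unique}. This contradicts \eqref{relaxed}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:track}}

For $v\in C_c^\infty(\omega_T)$ the solution of \eqref{wave} is smooth. Duhamel's formula gives, for $f\in\mathcal E'(\R)$,
\begin{equation}\label{duality}
\big\langle f,\ell_xy(T-\cdot)\big\rangle=\big\langle f*E_x,v(T-\cdot)\big\rangle .
\end{equation}
The dual of $H^{-\sigma_j}(T_j,T)$ is the space of elements of $H^{\sigma_j}(\R)$ supported in $[T_j,T]$. By \eqref{duality} and Lemma \ref{lem:direct}, the map in Theorem \ref{thm:track} extends boundedly from $C_c^\infty(\omega_T)$ to $L^2(\omega_T)$. By \eqref{average}, this extension is given by the readings.

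Up to the reflection $t\mapsto T-t$, its transpose is $X_0\ni f\mapsto u_f|_{\omega_T}$, which is bounded below by Theorem \ref{thm:obs}. The map is therefore onto and has a bounded right inverse. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:obstruct}}

Compact subsets of an infinite-dimensional Fr\'echet space have empty interior. By Baire's theorem, a linear map from a Banach space to such a space cannot be onto if it sends the unit ball to a relatively compact set. We apply this observation twice.

\smallskip
\noindent\emph{Item (1).}
Let $F$ be the quotient of $\{\phi\in C^\infty(M):\phi|_{\partial M}=0\}$ by the closed subspace on which all $\ell_x$, $x\in S$, vanish. These functionals are linearly independent, so $F$ is an infinite-dimensional Fr\'echet space.

Take $\theta\in C_c^\infty(I)$ with integral $1$, and $\psi\in C^\infty(M)$ equal to $1$ near $S$ and to $0$ near $\overline\omega$. By \eqref{average} and the Arzel\`a--Ascoli theorem, the map
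\[
v\longmapsto\Big[\psi\int\theta y\,dt\Big]\in F
\]
sends the unit ball to a relatively compact set. Any $\phi$ whose class lies outside its range has the required property.

\smallskip
\noindent\emph{Item (2).}
Choose $T_0<T'<\min(T,\tau^-(x))$, and let $f$ be any distribution supported in $[T-T',T-T_0]$. Apply Theorem \ref{thm:MS} below to $u=f*E_x$. Followed backwards, a singularity of $u$ must meet $\R\times\{x\}$ at a time $t\geq T-T'$, because $u$ vanishes earlier. No ray of length at most $T'$ joins $x$ to $\overline\omega$. Hence $u$ is smooth near $[0,T]\times\overline\omega$.

By the closed graph theorem, $\|u\|_{L^2(\omega_T)}\leq C_k\|f\|_{H^{-k}}$ for every $k$. By \eqref{duality}, the map $v\mapsto\ell_xy$ is then bounded from $L^2(\omega_T)$ to every $H^k(T_0,T')$. It sends the unit ball to a relatively compact subset of $C^\infty([T_0,T'])$, so it is not onto this space. \hfill$\square$

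\section{Some facts on wave fronts and geodesics}\label{sec:micro}

\subsection{Propagation and reflection}

We use two classical results. In both, $u$ is an extendible distribution.

\begin{theorem}[\cite{MS}, {\cite[Theorem 24.5.3]{Ho}}]\label{thm:MS}
Let $U\subset\R\times M$ be relatively open. Assume that $Pu=0$ in $U\cap(\R\times M^\circ)$ and $u=0$ on $U\cap(\R\times\partial M)$. Then the wave front set of $u$ up to the boundary, over $U$, is a union of generalized bicharacteristics that are maximal in $U$.
\end{theorem}

Under our standing assumption, exactly one generalized bicharacteristic passes through each characteristic point. A parametrized ray $t\mapsto(t,\gamma(t-t_0))$ lifts, up to positive dilations, to two opposite bicharacteristics, one for each sign of the time frequency.

Next let $\Gamma$ be a piece of hypersurface, either interior or contained in $\partial M$. Take Fermi coordinates $(x',z)$ centred at $x_0\in\Gamma$, with $\Gamma=\{z=0\}$. If $Pu=0$ in $\{z>0\}$ near $(t_0,x_0)$, then $u$ is smooth in $z\geq0$ with values in distributions of $(t,x')$, and so has traces on $\Gamma$.

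A covector $\rho=(t_0,x_0;\eta,\xi')$ with $|\xi'|<|\eta|$ is called hyperbolic. Two short half-bicharacteristics in $\{z>0\}$ end at $\rho$: an incoming one, on which $t<t_0$, and an outgoing one, on which $t>t_0$.

\begin{theorem}[\cite{Ta}; see also {\cite[Section 24.2]{Ho}}]\label{thm:refl}
In this setting, assume that the incoming half-bicharacteristic does not meet $WF(u)$, and let $r\in\R$. Then $u$ is microlocally $H^r$ on the outgoing one if and only if $u|_{z=0}$ is microlocally $H^r$ at $\rho$. In that case $\partial_zu|_{z=0}$ is microlocally $H^{r-1}$ at $\rho$.
\end{theorem}

This follows from the factorization of $P$ near $\rho$. Modulo smooth terms, $u$ satisfies there a first order hyperbolic equation $\partial_zu=i\Lambda u$, with $\Lambda$ a tangential operator of order one.

\subsection{Proof of Lemma \ref{lem:reg}}\label{sec:reg}

Consider the set of times near which at least one $f_k$ fails to be $H^{\sigma_k}$. It is compact. Assume that it is non-empty, let $t_0$ be its minimum, and choose $j$ such that $f_j$ is not $H^{\sigma_j}$ near $t_0$. Then $t_0\in[0,T-T_j]$.

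Take a free ray $\gamma$ of length $L<T_j$ from $x_j$ to $\omega$. The point $(t_0+L,\gamma(L))$ belongs to $\omega_T$. If $x_j\in\partial M$, let $\Gamma$ be a neighbourhood of $x_j$ in $\partial M$. Otherwise, let $\Gamma$ be a small hypersurface through $x_j$ orthogonal to $\gamma'(0)$. In either case choose Fermi coordinates such that $\gamma$ starts into $\{z>0\}$. The two lifts of $t\mapsto(t,\gamma(t-t_0))$ issue from opposite hyperbolic covectors $\pm\rho$ over $(t_0,x_j)$.

Choose $\varepsilon>0$ so small that the half-bicharacteristics coming into $\pm\rho$ stay over $M^\circ\setminus S$ for $t_0-2\varepsilon\leq t<t_0$. When $x_j$ is interior, we require this on both sides of $\Gamma$.

\smallskip
\noindent\emph{Step 1: removal of the past.}
Let $\chi\in C^\infty(\R)$ vanish for $t\leq t_0-\varepsilon$ and equal $1$ for $t\geq t_0-\varepsilon/2$. By the choice of $t_0$, we have $(1-\chi)f_k\in H^{\sigma_k}$ for every $k$. Lemma \ref{lem:direct} shows that
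\[
u:=u_{\chi f}=u_f-u_{(1-\chi)f}\in L^2(\omega_T).
\]
Moreover $u=0$ for $t<t_0-\varepsilon$. By Theorem \ref{thm:MS}, none of the incoming half-bicharacteristics meets $WF(u)$.

\smallskip
\noindent\emph{Step 2: regularity along the free ray.}
In $\omega_T$ we have $u\in L^2$ and $\partial_t^2u=\Delta u$. By interpolation, $\partial_tu$ belongs locally to $L^2_tH^{-1}_x$. We can therefore choose $t_1<t_0+L$, close to $t_0+L$, such that $\gamma(t_1-t_0)\in\omega$ and $(u,\partial_tu)(t_1)\in L^2_{\rm loc}(\omega)\times H^{-1}_{\rm loc}(\omega)$.

Multiply these Cauchy data by a cutoff supported in $\omega$ and equal to $1$ near $\gamma(t_1-t_0)$. Let $w\in C(\R;L^2(M))$ be the corresponding solution of the homogeneous Dirichlet problem. By local uniqueness, $u-w$ vanishes near $(t_1,\gamma(t_1-t_0))$.

The ray is free, so Theorem \ref{thm:MS} applies to $u-w$ in $U=\R\times(M\setminus S)$. It shows that $u-w$ is microlocally smooth on both lifts of $\gamma$ for $t_0<t\leq t_1$. Consequently $u$ is microlocally $L^2$ on the half-bicharacteristics going out of $\pm\rho$ into $\{z>0\}$.

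\smallskip
\noindent\emph{Step 3: return to the source.}
If $x_j\in\partial M$, Theorem \ref{thm:refl} shows that the boundary value of $u$ is $L^2$ at $\pm\rho$. Near $(t_0,x_j)$ this boundary value is a non-zero multiple of $f_j\otimes\delta(x')$.

If $x_j\in M^\circ$, then near $(t_0,x_j)$ we have $Pu=c\,f_j\otimes\delta(x')\otimes\delta(z)$ with $c>0$. Let $u_\pm$ be the restrictions of $u$ to $\{\pm z>0\}$. Since $P$ is of second order in $z$, with leading term $-\partial_z^2$, comparison of the terms supported in $\{z=0\}$ gives
\[
u_+|_{z=0}=u_-|_{z=0},\qquad
(\partial_zu_+-\partial_zu_-)|_{z=0}=-c\,f_j\otimes\delta(x').
\]
Theorem \ref{thm:refl} applied to $u_+$ shows that the common trace is $L^2$ at $\pm\rho$. Applied next on each side, it shows that both normal derivatives are $H^{-1}$ at $\pm\rho$.

In conclusion, $f_j\otimes\delta(x')$ is $H^r$ at $\pm\rho$, where $r=0$ for a boundary sensor and $r=-1$ for an interior one. There are thus a cutoff $\theta(t)$, equal to $1$ near $t_0$, and a conic neighbourhood $\mathcal C$ of the two covectors such that
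\[
\int_{\mathcal C\cap\{|\eta|\geq1\}}|\eta|^{2r}\,|\widehat{\theta f_j}(\eta)|^2\,d\xi'\,d\eta<\infty .
\]
For either sign of $\eta$, the section of $\mathcal C$ at height $\eta$ has measure at least $c|\eta|^{n-1}$. Hence $\theta f_j\in H^{r+(n-1)/2}=H^{\sigma_j}$. This contradicts the choice of $t_0$ and $j$. \hfill$\square$

\subsection{Shortest paths and proof of Corollary \ref{cor:convex}}

\begin{lemma}\label{lem:aligned}
Let $M$ be convex and $x\neq x'$. The set
\[
Z(x,x')=\{a\in M^\circ:\ d(x,a)=d(x,x')+d(x',a)\}
\]
is closed and nowhere dense in $M^\circ$.
\end{lemma}

\begin{proof}
Closedness is clear. Fix a shortest path from $x$ to $x'$. If $a\in Z(x,x')$, this path followed by a shortest path from $x'$ to $a$ is minimizing, hence is a geodesic. So $a$ lies on the geodesic prolongation of the fixed path, within a length $\operatorname{diam}M$. This curve is nowhere dense because $n\geq2$.
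\end{proof}

Let $S$ be finite and $\varepsilon>0$. By Lemma \ref{lem:aligned}, there is $a\in\omega$ outside all the sets $Z(x_j,x_k)$, $k\neq j$, with $d(x_j,a)<d(x_j,\omega)+\varepsilon$. A shortest path from $x_j$ to $a$ is then a free ray. Thus $\tau^+(x_j)\leq d(x_j,\omega)$, which proves item (1). Item (2) follows from item (1), Theorem \ref{thm:track} and Theorem \ref{thm:obstruct}(1). \hfill$\square$

\section{Further control results}\label{sec:further}

\subsection{Tracking with point actuators}

For smooth profiles, the distributed control can be replaced by finitely many scalar inputs. Inverting the transfer matrix between loudspeakers and microphones is a familiar idea in acoustics; see \cite{MK} for a discrete-time model. The issue here is to invert it exactly, in an arbitrary metric and with the optimal delay.

\begin{theorem}\label{thm:point}
Let $M$ be convex, let $x_1,\dots,x_N\in M^\circ\setminus\overline\omega$ be distinct, and let $T_j>d(x_j,\omega)$. There are $a_1,\dots,a_N\in\omega$ with the following property. For all $p_j\in C^\infty(\R)$ supported in $[T_j,\infty)$, there are unique $v_k\in C^\infty(\R)$ supported in $[0,\infty)$ such that $y=\sum_kv_k*E_{a_k}$ satisfies
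\[
y(t,x_j)=p_j(t)\qquad\text{for all }t\in\R\text{ and all }j.
\]
No family of fewer than $N$ points of $\omega$ tracks all these profiles.
\end{theorem}

We work in the commutative convolution algebra $\mathcal D'_+$ of distributions on $\R$ with support bounded from below. The distributions $\chi_+^\alpha=t_+^\alpha/\Gamma(\alpha+1)$, defined for all $\alpha$ by analytic continuation, satisfy
\[
\chi_+^\alpha*\chi_+^\beta=\chi_+^{\alpha+\beta+1},\qquad\chi_+^{-1}=\delta .
\]
Each of them therefore has an inverse supported in $[0,\infty)$.

Let $\mathcal K$ be the algebra of distributions supported in $[0,\infty)$ that are bounded functions near $0$. If $h\in\mathcal K$, then $\delta+h$ also has an inverse supported in $[0,\infty)$. To see this, write $h=h_0+h_1$, with $h_0$ bounded and $\supp h_1\subset(0,\infty)$. The Volterra series inverts $\delta+h_0$, and a locally finite Neumann series inverts $\delta+(\delta+h_0)^{-1}*h_1$.

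For $x\in M^\circ$, call $a\in M^\circ\setminus\{x\}$ \emph{regular} if the shortest path from $x$ to $a$ is unique and its endpoints are not conjugate. Regular points form an open set, on which $d(x,\cdot)$ is smooth. This set is dense, since it contains the intermediate points of shortest paths from $x$.

\begin{lemma}\label{lem:hadamard}
If $a$ is regular for $x$ and $r=d(x,a)$, then
\[
E_a(\cdot,x)=c\,\delta_r*\chi_+^{(1-n)/2}*(\delta+h),\qquad c\neq0,\quad h\in\mathcal K.
\]
\end{lemma}

\begin{proof}
By symmetry, $E_a(\cdot,x)=E_x(\cdot,a)$. Construct the Hadamard parametrix \cite[Section 17.4]{Ho} in a star-shaped normal neighbourhood of the shortest path, and multiply it by a cutoff $\psi$ equal to $1$ near this path. By finite speed of propagation, the error due to the cutoff does not reach $a$ before the time
\[
\min_{z\in\supp\nabla\psi}\big(d(x,z)+d(z,a)\big).
\]
This time exceeds $r$, because the shortest path is unique. Hence, near $t=r$,
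\[
E_x(t,a)=\sum_{k=0}^mb_k\,\chi_+^{k+(1-n)/2}(t^2-r^2)+R_m(t),\qquad b_0\neq0.
\]
The remainder vanishes for $t<r$ and is as smooth as we wish when $m$ is large. Writing $t^2-r^2=(t-r)(t+r)$ and expanding in powers of $t-r$, we obtain the same kind of sum with the distributions $\chi_+^{k+(1-n)/2}(t-r)$. It remains to convolve with the inverse of the leading term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Put $d_j=d(x_j,\omega)$ and fix $0<\eta<\min_j(T_j-d_j)$. Choose each $a_k\in\omega$ regular for all the $x_j$, outside all the sets $Z(x_i,x_j)$ with $i\neq j$, and such that $d(x_k,a_k)<d_k+\eta/N$. These conditions define a non-empty open subset of $\omega^N$.

For a permutation $\pi$ set $D_\pi=\sum_kd(x_{\pi(k)},a_k)$. If $i\neq j$, the gradients of $d(x_i,\cdot)$ and $d(x_j,\cdot)$ at $a_k$ differ. Otherwise one of the two shortest paths would contain the other, and $a_k$ would lie in $Z(x_i,x_j)\cup Z(x_j,x_i)$. Thus $D_\pi-D_{\pi'}$ has no critical point on our open set when $\pi\neq\pi'$. After a small perturbation, all the $D_\pi$ are distinct. Their minimum $D$ satisfies $D<\sum_jd_j+\eta$.

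Consider the matrix $G_{jk}=E_{a_k}(\cdot,x_j)$ over $\mathcal D'_+$. In its determinant, the term indexed by $\pi$ is supported in $[D_\pi,\infty)$. The minimizing permutation therefore gives the leading term, a device that goes back to Jacobi. By Lemma \ref{lem:hadamard},
\[
\det G=c\,\delta_D*\chi_+^\alpha*(\delta+h),\qquad c\neq0,\quad\alpha\in\R,\quad h\in\mathcal K.
\]
So $\det G$ is invertible, and its inverse is supported in $[-D,\infty)$.

A cofactor that omits row $j$ is supported in $[\sum_{i\neq j}d_i,\infty)$. By Cramer's rule, $(G^{-1})_{kj}$ is supported in $[-d_j-\eta,\infty)$. The unique solution $v=G^{-1}*p$ of $G*v=p$ is thus smooth and supported in $[0,\infty)$.

Finally, suppose that there are $m<N$ actuators. Over a non-zero commutative ring, $m$ homogeneous linear equations in $N$ unknowns have a non-trivial solution. Hence there is $0\neq w\in(\mathcal D'_+)^N$ with $\sum_jw_j*G_{jk}=0$ for all $k$. Every tracked profile satisfies $\sum_jw_j*p_j=0$. If all admissible profiles were tracked, this would force $w=0$.
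\end{proof}

\subsection{Exact tracking at nodes and approximate tracking on a patch}

By Theorem \ref{thm:obstruct}, an arbitrary flux cannot be imposed on a whole boundary patch. It can, however, be approximated there while being matched exactly at finitely many nodes.

\begin{theorem}\label{thm:patch}
Let $\Gamma\subset\partial M$ be open and let $S=\{x_1,\dots,x_N\}\subset\Gamma\setminus\overline\omega$. Assume that $T_0<T$ exceeds $\sup_{x\in\Gamma}d(x,\omega)$ and all the $\tau^+(x_j)$, and set $I=(T_0,T)$. For all $p\in L^2(I\times\Gamma)$, $p_j\in H^{(1-n)/2}(I)$ and $\varepsilon>0$, there is $v\in L^2(\omega_T)$ such that
\[
\partial_\nu y(\cdot,x_j)=p_j\ \text{ on }I\text{ for all }j,\qquad
\|\partial_\nu y-p\|_{L^2(I\times\Gamma)}\leq\varepsilon .
\]
\end{theorem}

\begin{proof}
We use two more known facts. First, $\|\partial_\nu y\|_{L^2((0,T)\times\partial M)}\leq C\|v\|_{L^2(\omega_T)}$; see \cite{LLT}. Second, by Tataru's theorem \cite{Tat}, a solution of $Pu=0$ in $\R\times M^\circ$ that vanishes in $(-\infty,T)\times\omega$ vanishes wherever $t+d(x,\omega)<T$.

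We claim that the bounded map
\[
v\longmapsto\big(\partial_\nu y|_{I\times\Gamma},\ (\ell_{x_j}y|_I)_j\big)\in L^2(I\times\Gamma)\times\big(H^{(1-n)/2}(I)\big)^N
\]
has dense range. After time reversal, a functional annihilating the range defines a boundary distribution
\[
F=f_0+\sum_jf_j\otimes\delta_{x_j},\qquad f_0\in L^2,\qquad\supp F\subset[0,T-T_0]\times\overline\Gamma .
\]
As in \eqref{duality}, the causal solution $u$ with Dirichlet data $F$ vanishes in $\omega_T$, and hence in $(-\infty,T)\times\omega$. By Tataru's theorem, it vanishes in a one-sided neighbourhood of $[0,T-T_0]\times\overline\Gamma$. Thus $F=0$. Since $n\geq2$, the set $\R\times S$ is null in $\R\times\partial M$. It follows that $f_0=0$, and then that every $f_j=0$. This proves the claim.

Choose a control that achieves both objectives up to an error $\varepsilon'$. Theorem \ref{thm:track} removes the error at the nodes by adding a control of norm at most $C\varepsilon'$. This changes the flux in $L^2(I\times\Gamma)$ by at most $C'\varepsilon'$. Taking $\varepsilon'$ small concludes the proof.
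\end{proof}

\section{Extensions, open problems and perspectives}\label{sec:open}

\subsection{Borderline times and focusing}
Our results do not decide the case $\tau^-(x_j)\leq T_j\leq\tau^+(x_j)$. On a convex manifold this is the single value $T_j=d(x_j,\omega)$. When a pencil of rays from one sensor focuses exactly on another, we expect the answer to depend on the amplitudes transported along the pencil, and not only on the rays.

\subsection{Sensors in the shadow}
In the range $d(x,\omega)<T_0<\tau^-(x)$, some smooth profiles cannot be tracked. For analytic obstacles, creeping waves suggest that profiles in a suitable Gevrey class can be. We have no proof of this.

\subsection{Moving sensors and quasilinear equations}
Lemma \ref{lem:unique} uses invariance under time translations. This invariance is lost for moving sensors, and for the linearizations of the quasilinear systems considered in \cite{LWG}. Extending Theorem \ref{thm:track} to these settings requires another uniqueness argument.

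\subsection{Cost of tracking}
The constant in Theorem \ref{thm:track} is obtained by compactness. It would be useful to estimate it in terms of the number of sensors and their mutual distances.

\end{document}
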